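\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\hs}{\hat{\mathfrak s}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Lg}{{}^L\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{{\mathbb Z}_{\ge 0}}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
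\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Irreducibility of Wakimoto modules]{Reflection functors and irreducibility of Wakimoto modules at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine Lie algebras, Weyl vertex algebra, Wakimoto modules, critical level, Miura transformation, localization}

\begin{abstract}
We classify the irreducible Wakimoto modules $W_\chi$ of critical level for every untwisted affine Lie algebra and every parameter $\chi(z)\in\h^*((z))$. For $A_1^{(1)}$ this was done by Adamovi\'c. We prove that $W_\chi$ is irreducible if and only if the fibre of the Miura transformation through $\chi$ is finite. Equivalently, certain residues, whose number is at most the rank of $\g$, are all non-zero. The same method proves a conjecture of Adamovi\'c and Pedi\'c Tomi\'c on Wakimoto modules of non-critical level under an additional hypothesis, and shows that the conjecture fails without it.
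\end{abstract}

\maketitle

\section{Introduction}

A free field realization puts a representation on an explicit vector space, but it says little about the submodules. The basic example is given by the Wakimoto modules for the affine Lie algebra $\hg$ associated to a simple Lie algebra $\g$ (cf. \cite{W}, \cite{FF}, \cite{F1}). At the critical level these modules $W_\chi$ are all realized on one Weyl vertex algebra, and they depend on an arbitrary Laurent series $\chi(z)\in\h^*((z))$. For $\chi(z)=\lambda/z$ with $\lambda$ generic, $W_\chi$ is irreducible, which gives the character formula conjectured in \cite{KK} (cf. \cite{F1}). For other $\chi$ the action is not compatible with the energy grading, and if $\chi$ has a pole of order at least two, the vacuum vector is not a highest weight vector.

For $\g=sl_2$, D. Adamovi\'c \cite{A1} proved that $W_\chi$ is irreducible when $\chi$ has a pole of order at least two, or a simple pole with residue in $\{-1\}\cup(\C\setminus\Z)$. In \cite{A2} he settled the remaining cases in terms of Schur polynomials, and proposed extending the classification to higher rank. The modules for $\widehat{sl_2}$ were recently compared in \cite{AP} with the smooth modules of \cite{FGXZ}. In higher rank, Wakimoto modules with a full Heisenberg factor and a regular leading coefficient were identified with induced modules in \cite{S} (see also \cite{Fe}). For a simple pole with integral residue, Wakimoto modules are related to points of Springer fibres (cf. \cite{FG}, \cite{BL}). As far as we know, a criterion valid for all $\chi$ has not been obtained for any $\g$ of rank at least two.

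In this paper we give such a criterion for every simple $\g$. Let $\Lg$ be the Langlands dual Lie algebra, with Cartan subalgebra $\h^*$ and negative simple root vectors $F_1,\dots,F_r$, and let
$$\nabla_\chi=\partial_z-\chi(z)+F_1+\cdots+F_r$$
be the Miura oper attached to $\chi$. Our main result, Theorem \ref{main}, says that
\begin{align*}
W_\chi \text{ is irreducible}
&\iff \dim_\C\{X\in\Lg((z)) \mid [\nabla_\chi,X]=0\}=r\\
&\iff \text{the Miura transformation has finite fibre through }\chi .
\end{align*}
By the Feigin--Frenkel description of the center, the last condition means that only finitely many parameters give the same central character as $\chi$. The theorem also gives a finite test: one number $c_\beta$ must be non-zero for each simple root $\beta$ of the integral root system of $\chi$. For $sl_2$ this number is the Schur polynomial of \cite{A2}. In general the answer is not obtained by applying the $sl_2$ criterion to each root separately. Already for $sl_3$ that condition is neither necessary nor sufficient (Remark \ref{example}).

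The proof is a reduction to the theorem of \cite{A1}, \cite{A2}, which we recall in Section \ref{sec-wak}. In Sections \ref{sec-sl2} and \ref{sec-refl} we construct exact functors which send $W_\chi$ to $W_{s_i*\chi}$, where $s_i*\chi$ is obtained from $\chi$ by solving a first order differential equation. In Section \ref{sec-irr} we show that a pole of higher order allows one to pass to a Levi subalgebra. Simple poles are treated in Section \ref{sec-tame}. In Section \ref{sec-miura} we prove the classification, and in Section \ref{sec-expl} we make it explicit in several cases, including all of type $A$. In Section \ref{sec-noncrit} we apply the same tools to Conjecture 1.1 of \cite{AP}, which concerns non-critical levels.

Several ideas are borrowed. Our functors are versions, in several variables, of Arkhipov's twisting functors \cite{Ar}, and they use the localization of \cite{M}. The transformation $\chi\mapsto s_i*\chi$ and the description of Miura opers by flat Borel subalgebras are standard (cf. \cite{F2}, \cite{MV}, \cite{FG}). The first half of the proof of Proposition \ref{tame} adapts the proof of the Kac--Kazhdan conjecture in \cite{F1}.

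\section{Weyl vertex algebras and Wakimoto modules}\label{sec-wak}

Here we fix notation and state the known results on which we rely.

Since we shall pass to Levi subalgebras, we allow $\g=\n_-+\h+\n$ to be reductive until the end of Section \ref{sec-tame}. Let $\Delta\supset\Delta^+\supset\{\alpha_1,\dots,\alpha_r\}$ be the roots, the positive roots and the simple roots, and let $Q_+=\sum\Zp\alpha_i$. We write $h_\alpha$ for the coroots, $e_i,h_i,f_i$ for the Chevalley generators and $\cW$ for the Weyl group. Set $w\cdot\lambda=w(\lambda+\rho)-\rho$.

For an invariant symmetric form $\kappa$ on $\g$, let $V^\kappa(\g)$ be the universal affine vertex algebra associated to the form $\kappa-\frac12\mathrm{Kil}_\g$, where $\mathrm{Kil}_\g$ is the Killing form. Thus $\kappa=0$ is the critical level. The $V^\kappa(\g)$--modules are the smooth $\hg$--modules of the corresponding level. We write $x(n)=x\otimes t^n$ and $x(z)=\sum x(n)z^{-n-1}$.

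Let $\fl+\fu$ be a standard parabolic subalgebra with Levi factor $\fl\supset\h$ and nilradical $\fu\subset\n$. The Weyl vertex algebra $M_\fu$ is generated by the fields
$$a_\alpha(z)=\sum_{n}a_\alpha(n)z^{-n-1},\qquad a^*_\alpha(z)=\sum_n a^*_\alpha(n)z^{-n}\qquad(\alpha\in\Delta(\fu)),$$
whose only non-zero commutators are $[a_\alpha(n),a^*_\alpha(-n)]=1$. As a vector space,
$$M_\fu=\C[a_\alpha(-n-1),a^*_\alpha(-n)\mid \alpha\in\Delta(\fu),\ n\ge0]\,\vac .$$
We give $a_\alpha(-n)$ and $a_\alpha^*(-n)$ the \emph{degree} $n$ and the \emph{weights} $\alpha$ and $-\alpha$, respectively. The subspaces of fixed degree and weight are finite-dimensional.

Identify the group $\exp\fu$ with the big cell of the flag variety of the opposite parabolic subgroup. Let $y_\alpha$ be its exponential coordinates, so that $y_\alpha$ has weight $-\alpha$. An element $x\in\g$ acts on the sections over this cell of the bundle induced from an $\fl$--module by the operator $\xi_x+q^x$. Here $\xi_x=\sum_\alpha P^x_\alpha(y)\,\partial/\partial y_\alpha$ is a vector field, and
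$$q^x(u)=(\Ad(u^{-1})x)_\fl=\sum_k q^x_k(u)J_k\qquad(u\in\exp\fu),$$
where $\{J_k\}$ is a basis of $\fl$. The following theorem is due to Feigin and Frenkel. See \cite[Section 6]{F1}, and \cite{BF}, \cite[Section 3.5]{AFK} for the explicit form.

\begin{theorem}\label{FF}
There is a homomorphism of vertex algebras $V^\kappa(\g)\to M_\fu\otimes V^\kappa(\fl)$ which preserves weights and has the form
\begin{equation}\label{ff}
x(z)=\sum_\alpha\no{a_\alpha(z)P^x_\alpha(a^*(z))}+\sum_\alpha \bar P^x_\alpha(a^*(z))\,\partial a^*_\alpha(z)+\sum_k q^x_k(a^*(z))J^\fl_k(z)
\end{equation}
for certain polynomials $\bar P^x_\alpha$. Here $J^\fl(z)$, $J\in\fl$, are the generating fields of $V^\kappa(\fl)$.
\end{theorem}

Comparing weights, we see that $\bar P^x_\alpha=0$ for $x\in\fl+\fu$. For suitably normalized root vectors $e_\alpha\in\fu$ and for $J\in\fl$ we get
\begin{align}
e_\alpha(z)&=a_\alpha(z)+\sum_{\beta>\alpha}\no{a_\beta(z)P^{e_\alpha}_\beta(a^*(z))},\qquad P^{e_\alpha}_\beta(0)=0,\label{ff-e}\\
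J(z)&=J^\fu(z)+J^\fl(z),\qquad J^\fu(z)=\sum_\alpha\no{a_\alpha(z)P^J_\alpha(a^*(z))}.\label{ff-l}
\end{align}

We obtain an exact functor $I_\fl(N)=M_\fu\otimes N$ from $V^\kappa(\fl)$--modules to $V^\kappa(\g)$--modules. It sends reducible modules to reducible modules. For a $V^\kappa(\h)$--module $\pi$ we set $W^\g(\pi)=M_\n\otimes\pi$. If $\kappa=0$, every series
$$\chi(z)=\sum_{n\in\Z}\chi_nz^{-n-1}\in\h^*((z))$$
defines a one-dimensional $V^0(\h)$--module $\C_\chi$. The Wakimoto module of critical level is $W_\chi=W^\g(\C_\chi)$.

The next two lemmas are known in substance (cf. \cite{F1}). We prove them in the form that we need.

\begin{lemma}\label{trans}
$W^\g(\pi)\cong I_\fl(W^\fl(\pi))$.
\end{lemma}
{\em Proof.} Both sides are defined by weight preserving homomorphisms $V^\kappa(\g)\to M_\n\otimes V^\kappa(\h)$ of the form (\ref{ff}). For the right side, the coordinates on $\exp\n$ are those given by $\exp\n=\exp\fu\cdot\exp(\n\cap\fl)$.

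The two coordinate systems differ by a sequence of substitutions $y_\alpha\mapsto y_\alpha+P$, where $P$ is a polynomial of weight $-\alpha$ in the $y_\beta$ with $\beta<\alpha$. Such a substitution lifts to an automorphism of $M_\n$ preserving degree and weight, namely $\exp\Res_z\no{a_\alpha(z)P(a^*(z))}$. This automorphism respects the form (\ref{ff}). Indeed, the first two sums in (\ref{ff}) represent a general vector of degree one whose zero mode acts as $\xi_x$ on the degree zero subspace $\C[y]$.

So it is enough to show that in fixed coordinates the homomorphism is unique. By weights, the images of $\h$ and of the $e_i$ are determined, and $f_i(z)$ is determined up to a summand $c_i\partial a^*_{\alpha_i}(z)$. Since $e_i(1)a^*_{\alpha_i}(-1)\vac$ is a non-zero multiple of $\vac$, the value of $e_i(1)f_i(-1)\vac$ determines $c_i$. \qed

\begin{lemma}\label{inv}
Let $\n[t,t^{-1}]$ act on $M_\n$ by (\ref{ff-e}).
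\begin{enumerate}
\item A vector of weight zero which is annihilated by $\n[t]$ belongs to $\C\vac$.
\item $M_\n=\C[a^*_\alpha(-n)\mid \alpha\in\Delta^+,\ n\ge0]\,\vac+t^{-1}\n[t^{-1}]\,M_\n$.
\end{enumerate}
\end{lemma}
{\em Proof.} Give the modes of $a^*_\alpha$ the charge $1$ and the modes of $a_\alpha$ the charge $-1$. By (\ref{ff-e}), $e_\alpha(n)-a_\alpha(n)$ is a sum of operators of non-negative charge.

If $v$ is as in (1), its component of lowest charge is therefore annihilated by all $a_\alpha(n)$, $n\ge0$. So this component involves no $a^*$. Having weight zero, it belongs to $\C\vac$. Subtracting it and repeating the argument gives (1).

For $n>0$, a monomial $a_\alpha(-n)w$ is congruent modulo $e_\alpha(-n)w$ to a sum of monomials of the same degree and weight and of higher charge. Descending induction on the charge gives (2). \qed

\medskip

Let $K=\C((z))$, and denote $\partial=\partial_z$ also by a prime. We call $\phi=\sum\phi_nz^{-n-1}\in K$ \emph{integral} if $\phi\in\Z z^{-1}+\C[[z]]$. The integral series are exactly the logarithmic derivatives of non-zero elements of $K$. For integral $\phi$ we put
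$$\eps(\phi)=z^{\phi_0}\exp\Big(\sum_{n\ge1}\frac{\phi_{-n}}{n}z^n\Big).$$
Then $\partial+\phi=\eps(\phi)^{-1}\circ\partial\circ\eps(\phi)$, and hence
\begin{equation}\label{kerim}
\ker(\partial+\phi)=\C\,\eps(\phi)^{-1},\qquad(\partial+\phi)K=\{u\in K\mid\Res\,\eps(\phi)u=0\}.
\end{equation}
If $\phi$ is not integral, it has a pole of some order $p+1\ge1$. The leading term of $(\partial+\phi)z^n$ is then $(\phi_p+n\delta_{p,0})z^{n-p-1}\neq0$, so $\partial+\phi$ is bijective on $K$.

We call $\phi$ \emph{degenerate} if it is integral and $\Res\eps(\phi)=0$. For $\phi_0=-\ell-1<0$ this residue is the $\ell$-th Schur polynomial in $\phi_{-1},\phi_{-2},\dots$, and for $\phi_0\ge0$ it is zero.

Let $\fs=sl_2$ with the standard basis $e,h,f$. The $\hs$--module $W_\phi$ of level $-2$ is given by
\begin{equation}\label{sl2}
\begin{gathered}
e(z)=a(z),\qquad h(z)=-2\no{a^*(z)a(z)}+\phi(z),\\
f(z)=-\no{a^*(z)^2a(z)}-2\partial a^*(z)+a^*(z)\phi(z).
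\end{gathered}
\end{equation}
In this terminology, the result of \cite{A1} and \cite[Theorem 1.1]{A2} reads as follows.

\begin{theorem}[Adamovi\'c]\label{rank1}
The $\hs$--module $W_\phi$ is reducible if and only if $\phi$ is degenerate.
\end{theorem}

\section{Localization of $\widehat{sl_2}$--modules}\label{sec-sl2}

Throughout this section $\phi\in K$ is a non-integral series with a pole of order $p+1$. We construct a functor which transforms $W_\phi$ into another Wakimoto module with the same central character.

Let $y\in K$ be the unique solution of $y'+\phi y=1$. It has a zero of order $p+1$. Define
$$\phi^*=\phi-2/y=-\phi-2y'/y .$$
Then $\phi^*$ is not integral, and
\begin{equation}\label{polar}
\phi^*_n=-\phi_n-2(p+1)\delta_{n,0}\qquad(n\ge0).
\end{equation}
The solution attached to $\phi^*$ is $-y$, so $\phi^{**}=\phi$.

Let $V_\phi$ be the $\fs[t]$--module generated by a vector $v$ with the defining relations
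\begin{equation}\label{rel}
e(n)v=0,\qquad h(n)v=\phi_nv,\qquad f(n+p+1)v=0\qquad(n\ge0).
\end{equation}
It is induced from a character of the subalgebra $\mathfrak k$ spanned by these elements. Hence it is free of rank one over $R=\C[f(0),\dots,f(p)]$. The vector $\vac\in W_\phi$ satisfies (\ref{rel}). The following lemma is a special case of \cite{Wi}.

\begin{lemma}\label{takiff}
$V_\phi$ is irreducible.
\end{lemma}
{\em Proof.} For $p=0$ it is a Verma module for $\fs$ with non-integral highest weight. Let $p\ge1$. By (\ref{sl2}), the component of top degree of $\prod_j f(j)^{n_j}\vac\in W_\phi$ is $\prod_j(\phi_pa^*(j-p))^{n_j}\vac$. So $v\mapsto\vac$ defines an embedding of $V_\phi$ into the $\fs[t]$--submodule $\C[a^*(-n)\mid n\ge0]\vac$ of $W_\phi$. There the $e(n)$ act as the partial derivatives, so every non-zero submodule contains $\vac$. \qed

\medskip

Let $\cC_\phi$ be the category of $\fs[t]$--modules which are unions of submodules of finite length with composition factors among the $V_{\phi+m/z}$, $m\in\Z$. It is closed under subquotients. Its objects are directed unions of free $R$--modules, so they are flat over $R$.

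\begin{lemma}\label{cat}
\begin{enumerate}
\item Let $N\in\cC_\phi$, and let $E$ be an $\fs[t]$--module which is a union of finite-dimensional submodules on which $t\fs[t]$ acts nilpotently. Then $E\otimes N\in\cC_\phi$.
\item An $\hs$--module of any level which is generated by a vector satisfying (\ref{rel}) belongs to $\cC_\phi$.
\end{enumerate}
\end{lemma}
{\em Proof.} Let $E$ be finite-dimensional and annihilated by $t\fs[t]$. By the tensor identity, $E\otimes V_\phi$ is induced from the $\mathfrak k$--module $E\otimes\C v$. So it has a finite filtration with quotients of the form $V_{\phi+m/z}$. This implies (1).

For (2), put $N_0=U(\fs[t])v$ and $N_{k+1}=N_k+(\fs\otimes t^{-1})N_k$. These are $\fs[t]$--submodules which exhaust the module, and $N_{k+1}/N_k$ is a quotient of $(t^{-1}\fs[t]/\fs[t])\otimes N_k$. By induction, each $N_k$ has finite length and the required composition factors. \qed

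\medskip

Let $\mathfrak a\supset\fs[t]$ be a Lie algebra on which each $\ad f(j)$ is locally nilpotent. For $A\subset\{0,\dots,p\}$, the monomials in the $f(j)$, $j\in A$, form a left and right Ore set in $U(\mathfrak a)$ (cf. \cite[Section 4]{M}). In the localization we have
\begin{equation}\label{ore}
x f(j)^{-1}=\sum_{k\ge0}f(j)^{-k-1}(\ad f(j))^k(x)\qquad(x\in\mathfrak a).
\end{equation}
Let $N_A$ denote the corresponding localization of an $\mathfrak a$--module $N$. Define the $\mathfrak a$--module
$$T(N)=\operatorname{Coker}\Big(\bigoplus_{j=0}^pN_{\{0,\dots,p\}\setminus\{j\}}\longrightarrow N_{\{0,\dots,p\}}\Big).$$
As an $R$--module, $T(N)=T(R)\otimes_RN$, where $T(R)$ has the basis $\prod_{j}f(j)^{-n_j}$ with all $n_j\ge1$. In particular, $T$ commutes with restriction to a smaller algebra $\mathfrak a$. By (\ref{ore}), it sends smooth modules to smooth modules.

Let $\sigma=e^{\ad e}e^{-\ad f}e^{\ad e}$, so that $\sigma(e)=-f$, $\sigma(f)=-e$ and $\sigma(h)=-h$. We write $N^\sigma$ for the space $N$ on which $x(n)$ acts as $\sigma(x)(n)$.

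\begin{lemma}\label{exact}
We have $T(V_\phi)^\sigma\cong V_{\phi^*}$. The functor $T$ is exact on $\cC_\phi$, and $T(N)\ne0$ for every non-zero $N\in\cC_\phi$.
\end{lemma}
{\em Proof.} Let $w\neq0$ be the class of $\tilde w=f(0)^{-1}\cdots f(p)^{-1}v$. It is annihilated by $f(0),\dots,f(p)$ and by the ideal $t^{p+1}\fs[t]$. By (\ref{ore}),
$$h(n)\tilde w=\phi_n\tilde w+2\sum_{j=0}^pf(j)^{-1}f(j+n)\tilde w\qquad(n\ge0).$$
For $n>0$ every term of the sum has zero class. For $n=0$ every term is $\tilde w$. By (\ref{polar}), the vector $w\in T(V_\phi)^\sigma$ satisfies the relations (\ref{rel}) for $\phi^*$. The resulting map $V_{\phi^*}\to T(V_\phi)^\sigma$ is injective by Lemma \ref{takiff}. It is surjective because the eigenspaces of $h(0)$ on both sides have the same finite dimensions.

Exactness follows from flatness over $R$. A non-zero $N\in\cC_\phi$ contains some $V_{\phi+m/z}$, so $T(N)\neq0$. \qed

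\medskip

Let $S(z)$ be the field of the Segal--Sugawara vector
$$\tfrac12\big(e(-1)f(-1)+f(-1)e(-1)+\tfrac12h(-1)^2\big)\vac .$$
At the critical level it commutes with $\hs$, and (\ref{sl2}) gives $S(z)=\frac14\phi^2-\frac12\phi'$ on $W_\phi$ (cf. \cite{F1}). The equation $y'+\phi y=1$ shows that this series does not change when $\phi$ is replaced by $\phi^*$. For $p\ge1$, the next lemma also follows from \cite[Theorem 6.2]{AP}.

\begin{lemma}\label{char}
Let $N\ne0$ be a smooth $\hs$--module of critical level, generated by a vector satisfying (\ref{rel}). If $S(z)=\frac14\phi^2-\frac12\phi'$ on $N$, then $N\cong W_\phi$.
\end{lemma}
{\em Proof.} Let $\mathbb M$ be the module of critical level induced from $V_\phi$. Let $B=\C[b(-n)\mid n\ge1]$, where $b(-n)$ has degree $n$. Let $\mathbb W=M_\n\otimes B$ be the module defined by (\ref{sl2}) with $\phi(z)$ replaced by
$$b(z)=\sum_{n=0}^p\phi_nz^{-n-1}+\sum_{n\ge1}b(-n)z^{n-1}.$$
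On $\mathbb W$ we have $S(z)=\frac14b^2-\frac12b'$. For $n\ge1$, the coefficient of $z^{n-p-2}$ in this series is
$$\tfrac12\big(\phi_p-(n-1)\delta_{p,0}\big)b(-n)+\big(\text{a polynomial in }b(-1),\dots,b(-n+1)\big).$$
So these coefficients generate $B$ freely. Therefore the largest quotient of $\mathbb W$ on which $S(z)=\frac14\phi^2-\frac12\phi'$ is $W_\phi$, which is irreducible by Theorem \ref{rank1}. It remains to show that the homomorphism $\iota:\mathbb M\to\mathbb W$, $v\mapsto\vac\otimes1$, is bijective.

Let $p\ge1$. The image of a PBW basis vector
$$\prod h(-l_i)\prod e(-m_i)\prod f(p-n_i)\,v\qquad(l_i,m_i\ge1,\ n_i\ge0)$$
has the top degree component $\prod h(-l_i)\prod a(-m_i)\prod\big(\phi_pa^*(-n_i)\big)(\vac\otimes1)$. Modulo terms with fewer factors $b$, each $h(-l)$ here can be replaced by $b(-l)$. So these components form a basis of $\mathbb W$, and $\iota$ is bijective.

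Let $p=0$. Then $\iota$ preserves degree and weight, and both modules have the same character. The image of $\iota$ is stable under $S(z)$, hence under $B$. It maps onto the irreducible module $\mathbb W/\sum_n b(-n)\mathbb W=W_{\phi_0/z}$. By induction on the degree, $\iota$ is surjective, and so it is bijective. \qed

\begin{proposition}\label{refl1}
$T(W_\phi)^\sigma\cong W_{\phi^*}$.
\end{proposition}
{\em Proof.} Since $W_\phi$ is irreducible, $W_\phi=U(\hs)V_\phi$, and $W_\phi\in\cC_\phi$ by Lemma \ref{cat}. Writing fractions with the denominators on the right, we see that $T(W_\phi)$ is generated by $T(V_\phi)$. By Lemma \ref{exact}, $T(W_\phi)^\sigma$ is non-zero and is generated by a vector satisfying (\ref{rel}) for $\phi^*$. The field $S(z)$ commutes with the $f(j)^{-1}$ and is fixed by $\sigma$. So it acts on $T(W_\phi)^\sigma$ by the same series as on $W_\phi$ and on $W_{\phi^*}$. Now apply Lemma \ref{char}. \qed

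\section{Reflection functors}\label{sec-refl}

We now carry Proposition \ref{refl1} over to an arbitrary $\g$.

Fix $i$, and identify $\fs$ with the span of $e_i,h_i,f_i$. Let $\fl_i=\fs\oplus\ker\alpha_i$ be the Levi factor of the corresponding minimal parabolic subalgebra, and let $\fu$ be its nilradical. We regard $\sigma$ as an automorphism of $\g$. For a module $N$ over $\hg$, $\hat\fl_i$ or $\g[t]$ whose restriction to $\fs[t]$ lies in some $\cC_\phi$, we put $T_i(N)=T(N)^\sigma$.

\begin{lemma}\label{commute}
Let $N\in\cC_\phi$ be a $V^\kappa(\fl_i)$--module. Then $I_{\fl_i}(N)\in\cC_\phi$, and $T_i(I_{\fl_i}(N))\cong I_{\fl_i}(T_i(N))$ as $\hg$--modules.
\end{lemma}
{\em Proof.} Write $I=I_{\fl_i}$. By (\ref{ff-l}), $I(N)=M_\fu\otimes N$ is a tensor product of $\fs[t]$--modules. Choose $\zeta\in\ker\alpha_i$ which is positive on $\Delta(\fu)$. The vectors in $M_\fu$ of degree at most $d$ whose weights take a fixed value on $\zeta$ form a finite-dimensional $\fs[t]$--submodule. On it $t\fs[t]$ and $f(0)$ act nilpotently. So $I(N)\in\cC_\phi$ by Lemma \ref{cat}.

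It also follows that the $f(j)$, $j\in A$, are invertible on $I(N_A)$. Hence $I(N)\to I(N_A)$ extends to a $\hg$--homomorphism $I(N)_A\to I(N_A)$. For a finite-dimensional $R$--module $E$ on which all $f(j)$ are nilpotent, the map $(E\otimes N)_A\to E\otimes N_A$ is bijective, by induction on $\dim E$. Therefore $I(N)_A\cong I(N_A)$, compatibly for all $A$. Thus $T(I(N))\cong I(T(N))$.

Finally, $e^\fu(0)$ and $f^\fu(0)$ are locally nilpotent derivations of $M_\fu$. They define an automorphism $\sigma_\fu$ by the same formula as $\sigma$. The homomorphism (\ref{ff}) intertwines $\sigma$ with $\sigma_\fu\otimes\sigma$. So $\sigma_\fu\otimes1$ is an isomorphism from $I(T(N)^\sigma)$ to $I(T(N))^\sigma$. \qed

\medskip

For $\chi\in\h^*((z))$ we write $\chi^\alpha=\chi(h_\alpha)\in K$ and $\chi^i=\chi(h_i)$. Define the \emph{integral root system}
$$\Delta_\chi=\{\alpha\in\Delta\mid\chi^\alpha\text{ is integral}\}.$$
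Let $\Pi_\chi$ be the set of simple roots of $\Delta^+_\chi=\Delta_\chi\cap\Delta^+$. For $\alpha_i\notin\Delta_\chi$, let $y$ be the solution of $y'+\chi^iy=1$, and set
\begin{equation}\label{star}
s_i*\chi=\chi-\frac1y\,\alpha_i=s_i\chi-\frac{y'}{y}\,\alpha_i .
\end{equation}
Then $(s_i*\chi)^i=(\chi^i)^*$ and $s_i*(s_i*\chi)=\chi$. Since $y'/y$ is integral and $\alpha_i\notin\Delta_\chi$, we have $\Delta^+_{s_i*\chi}=s_i\Delta^+_\chi$ and $\Pi_{s_i*\chi}=s_i\Pi_\chi$. We write $\psi\sim\chi$ if $\psi$ is obtained from $\chi$ by a finite sequence of such steps. This is an equivalence relation.

\begin{theorem}\label{refl}
If $\alpha_i\notin\Delta_\chi$, then $W_\chi\in\cC_{\chi^i}$ and $T_i(W_\chi)\cong W_{s_i*\chi}$. If $\psi\sim\chi$, then $W_\psi$ is irreducible if and only if $W_\chi$ is irreducible.
\end{theorem}
{\em Proof.} By Lemma \ref{trans},
\begin{equation}\label{minpar}
W_\chi\cong I_{\fl_i}(W_{\chi^i}),
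\end{equation}
where the currents of $\ker\alpha_i$ act on the $\hs$--module $W_{\chi^i}$ through $\chi$. The series $\chi$ and $s_i*\chi$ agree on $\ker\alpha_i$. So the first assertion follows from Proposition \ref{refl1} and Lemma \ref{commute}. If $N$ is a non-zero proper submodule of $W_\chi$, then by Lemma \ref{exact}, $T_i(N)$ is a non-zero proper submodule of $W_{s_i*\chi}$. The converse follows by symmetry. \qed

\begin{lemma}\label{simple}
For every $\beta\in\Pi_\chi$ there is a sequence of steps $\psi=s_{i_k}*\cdots*s_{i_1}*\chi$ such that $s_{i_k}\cdots s_{i_1}\beta$ is a simple root $\alpha_j$ of $\Delta$.
\end{lemma}
{\em Proof.} If $\beta$ is not simple in $\Delta$, choose $i$ with $\beta(h_i)>0$. Then $\alpha_i\notin\Delta_\chi$, since otherwise $\alpha_i$ and $\beta$ would be distinct elements of $\Pi_\chi$ forming an acute angle. The root $s_i\beta\in\Pi_{s_i*\chi}$ has smaller height than $\beta$, and we continue by induction. \qed

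\section{Irreducibility of certain induced modules}\label{sec-irr}

The aim of this section is to show that, in the presence of a pole of order at least two, every $\hg$--submodule is stable under some of the free fields. The level is arbitrary.

Let $X=\bigoplus_{d\ge0}X_d$ be a graded vector space, and let $X_{\le d}=\bigoplus_{j\le d}X_j$. Denote by $\cE^k$ the space of fields $A(z)=\sum_jA_jz^j$ on $X$ such that
$$A_jX_{\le d}\subset X_{\le d+j-k}\qquad\text{for all }j,d .$$
From the definition of the normally ordered product in terms of modes we get
\begin{equation}\label{rules}
\begin{gathered}
\mathrm{id}\in\cE^0,\qquad \cE^{k+1}\subset\cE^k,\qquad\no{\cE^k\cE^l}\subset\cE^{k+l},\\
\partial\cE^k\subset\cE^{k-1},\qquad z^l\C[[z]]\,\cE^k\subset\cE^{k+l}.
\end{gathered}
\end{equation}

Fix $p\ge1$ and a standard parabolic subalgebra $\fl+\fu$. Let $\mu\in\h^*$ satisfy
\begin{equation}\label{mu}
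\mu(h_\alpha)=0\iff\alpha\text{ is a root of }\fl .
\end{equation}
We extend $\mu$ to a character of $\fl$.

\begin{proposition}\label{stable}
Let $X$ be an $M_\fu\otimes V^\kappa(\fl)$--module which is $\Zp$--graded as a vector space. Assume that for all $\alpha\in\Delta(\fu)$ and $J\in\fl$
$$a^*_\alpha(z)\in\cE^0,\qquad a_\alpha(z)\in\cE^{-1},\qquad\tilde J(z):=J^\fl(z)-\mu(J)z^{-p-1}\in\cE^{-p}.$$
Then every $V^\kappa(\g)$--submodule $N$ of $X$ is an $M_\fu\otimes V^\kappa(\fl)$--submodule.
\end{proposition}
{\em Proof.} Let $\cF$ be the space of fields on $X$ whose coefficients preserve $N$. It contains the $x(z)$, $x\in\g$. It is closed under normally ordered products, $\partial$ and multiplication by $K$. For $m\ge0$ put
$$\cD^k_m=(\cF\cap\cE^k)+\cE^{k+m}.$$
For fixed $m$, the spaces $\cD^k_m$ obey the rules (\ref{rules}). Moreover, $\cD^{k+1}_m\subset\cD^k_{m+1}$. We shall prove by induction on $m$ that
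\begin{equation}\label{claim}
a^*_\alpha(z)\in\cD^0_m,\qquad a_\alpha(z)\in\cD^{-1}_m,\qquad\tilde J(z)\in\cD^{-p}_m .
\end{equation}
For $m=0$ this is our assumption. Suppose that it holds for $m$.

For $x\in\g$ consider the function $\mu_x(u)=\mu(q^x(u))$ on $\exp\fu$. Since $p\ge1$, formula (\ref{ff}) gives
$$x(z)-z^{-p-1}\mu_x(a^*(z))\in\cD^{-p}_m .$$
In particular $z^{p+1}x(z)\in\cF\cap\cE^0$, and so
$$\mu_x(a^*(z))\in(\cF\cap\cE^0)+\cD^1_m\subset\cD^0_{m+1}.$$
Let $H\in\h$ correspond to $\mu$ under a nondegenerate invariant form on $\g$. Then $\mu_x(u)=(\Ad(u)H,x)$. By (\ref{mu}), $\ad H$ is invertible on $\fu$. Hence $u\mapsto\Ad(u)H$ is an isomorphism of varieties from $\exp\fu$ to $H+\fu$, as it is triangular with respect to the height of roots. So the functions $\mu_x$ generate the algebra $\C[y_\alpha]$, and we get $a^*_\alpha(z)\in\cD^0_{m+1}$.

Next, $e_\alpha(z)\in\cF\cap\cE^{-1}$. So (\ref{ff-e}) and descending induction on $\alpha$ give $a_\alpha(z)\in\cD^{-1}_{m+1}$. Finally, by (\ref{ff-l}),
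$$\tilde J(z)=\big(J(z)-\mu(J)z^{-p-1}\big)-J^\fu(z)\in(\cF\cap\cE^{-p})+\cD^{-1}_{m+1}\subset\cD^{-p}_{m+1}.$$
This proves (\ref{claim}).

Let $A(z)\in\bigcap_m\cD^k_m$ and $w\in N\cap X_{\le d}$. Then $A_jw\in N+X_{\le d+j-k-m}$ for every $m$, and the second summand is zero for large $m$. So all the fields in (\ref{claim}) belong to $\cF$. \qed

\begin{theorem}\label{levi}
Let $\pi$ be a $V^\kappa(\h)$--module which is $\Zp$--graded as a vector space. Assume that $b(z)-\mu(b)z^{-p-1}\in\cE^{-p}$ on $\pi$ for all $b\in\h$. Then $I_\fl$ gives a bijection between the submodules of $W^\fl(\pi)$ and those of $W^\g(\pi)$. This applies to $\pi=\C_\chi$ if $\chi$ has a pole of order $p+1$ and $\chi_p=\mu$.
\end{theorem}
{\em Proof.} Consider (\ref{ff}) for the pair $\fl\supset\h$. The terms $\mu(b)z^{-p-1}$ contribute $\mu(J)z^{-p-1}$ to $J^\fl(z)$, because $\mu$ is a character of $\fl$. All other terms belong to $\cE^{-p}$. So Proposition \ref{stable} applies to $X=M_\fu\otimes W^\fl(\pi)\cong W^\g(\pi)$ with the total degree. Since $M_\fu$ is an irreducible module for the Weyl algebra with only scalar endomorphisms, the $M_\fu\otimes V^\kappa(\fl)$--submodules of $X$ are the spaces $M_\fu\otimes N$, where $N$ is a submodule of $W^\fl(\pi)$. \qed

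\medskip

For $\fl=\h$, Proposition \ref{stable} also covers modules of relaxed type. For $sl_2$, modules of this type were studied in \cite[Section 9]{A1}.

\begin{corollary}
Assume that $\chi$ has a pole of order $p+1\ge2$ and that $\chi_p(h_\alpha)\ne0$ for all $\alpha\in\Delta$. Then $E\otimes\C_\chi$ is an irreducible $\hg$--module for every irreducible $\Zp$--graded $M_\n$--module $E$.
\end{corollary}

\section{Reduction to rank one}\label{sec-tame}

We return to the critical level. Call $\chi\in\h^*((z))$ \emph{nondegenerate} if there are no $\psi\sim\chi$ and $j$ such that $\psi^j$ is degenerate. We shall see that this is exactly the condition for irreducibility. The main case left is that of a simple pole.

\begin{proposition}\label{tame}
Let $\g$ be simple, and let $\chi\in z^{-1}\h^*[[z]]$ be nondegenerate. Then $W_\chi$ is irreducible.
\end{proposition}
{\em Proof.} Put $\lambda=\chi_0$. Then $\Delta_\chi=\{\alpha\mid\lambda(h_\alpha)\in\Z\}$. Let $\cW_\lambda$ be the Weyl group of this root system. By (\ref{star}), $s_i*\chi$ again lies in $z^{-1}\h^*[[z]]$, and its residue is $s_i\cdot\lambda$.

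\smallskip
{\em Step 1: $\lambda$ is antidominant.} Let $\beta\in\Pi_\chi$, and take $\psi$ and $j$ from Lemma \ref{simple}. The series $\psi^j$ is integral with residue $(\lambda+\rho)(h_\beta)-1$. Since it is not degenerate, $(\lambda+\rho)(h_\beta)\le0$. Therefore (cf. \cite[Section 3.5]{H})
\begin{equation}\label{anti}
\cW_\lambda\cdot\lambda\subset\lambda+Q_+,
\end{equation}
and every $\nu\ne\lambda$ in $\cW_\lambda\cdot\lambda$ satisfies $(\nu+\rho)(h_\beta)\in\Z_{>0}$ for some $\beta\in\Pi_\chi$.

\smallskip
{\em Step 2: linkage.} Let $\overline W=W_{\lambda/z}$. With its grading by degree, it belongs to the category $\mathcal O$ of the affine Kac--Moody algebra. On $\overline W$ the operator $x(n)$ lowers the degree by exactly $n$. By (\ref{ff}), its action on $W_\chi$ differs from this by terms which lower the degree by more than $n$.

Let $\hat\lambda$ be the affine weight of $\vac$. The Verma module $M(\hat\lambda)$ has the character $\operatorname{ch}\overline W\cdot\prod_{n\ge1}(1-e^{-n\delta})^{-r}$. This is the character of the direct sum of $\overline W$ and some of its shifts. Characters determine multiplicities \cite[Chapter 9]{K}, so every irreducible subquotient of $\overline W$ is a subquotient of $M(\hat\lambda)$. By \cite[Theorem 2]{KK}, its highest weight is obtained from $\hat\lambda$ by steps $\hat\nu\mapsto\hat\nu-n\gamma$, where $\gamma$ is a positive affine root, $n\in\Z_{>0}$ and $2(\hat\nu+\hat\rho,\gamma)=n(\gamma,\gamma)$. At the critical level such a step either fixes $\nu=\hat\nu|_\h$ or replaces it by $s_\alpha\cdot\nu$ with $\alpha\in\Delta_\chi$. So the highest weight of every irreducible subquotient of $\overline W$ restricts to an element of $\cW_\lambda\cdot\lambda$.

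\smallskip
{\em Step 3: $\vac$ generates $W_\chi$.} Suppose that $\overline W/U(\hg)\vac\ne0$, and let $\hat\nu$ be a maximal weight of this quotient. By Step 2 and (\ref{anti}), $\nu\in\lambda+Q_+$. By maximality and Lemma \ref{inv}(2), the weight space is spanned by images of non-constant monomials in the $a^*_\alpha(-n)$. So $\lambda-\nu\in Q_+\setminus\{0\}$, a contradiction.

Thus $\vac$ generates $\overline W$. The top degree components of the vectors in $U(\hg)\vac\subset W_\chi$ span a submodule of $\overline W$ containing $\vac$, so they span $\overline W$. Induction on the degree gives $U(\hg)\vac=W_\chi$.

\smallskip
{\em Step 4: proper submodules.} Let $L(\nu)$ be the irreducible $\g$--module of highest weight $\nu$, on which $t\g[t]$ acts as zero. Suppose that $N$ is a non-zero proper submodule of $W_\chi$. Take the least $d$ with $N\cap(W_\chi)_{\le d}\neq0$. This space is a weight $\g$--module annihilated by $t\g[t]$, and the heights of its weights, counted from $\lambda$, are bounded above. So it contains a highest weight module, and hence some $L(\nu)$.

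Let $v_\nu$ be the highest weight vector of $L(\nu)$. Its component of degree $d$ is a singular vector of $\overline W$, so $\nu\in\cW_\lambda\cdot\lambda$. If $\nu=\lambda$, then $v_\nu\in\C\vac$ by Lemma \ref{inv}(1), contrary to Step 3. So $\nu\neq\lambda$, and by Step 1 there is $\beta\in\Pi_\chi$ with
\begin{equation}\label{pos}
(\nu+\rho)(h_\beta)\in\Z_{>0}.
\end{equation}

\smallskip
{\em Step 5: if $W_\chi$ has a $\g[t]$--submodule $L(\nu)$ and $\alpha_i\notin\Delta_\chi$, then $W_{s_i*\chi}$ has a $\g[t]$--submodule $L(s_i\cdot\nu)$.} Here $p=0$. By Theorem \ref{refl} and Lemma \ref{exact}, $T_iL(\nu)$ is a $\g[t]$--submodule of $W_{s_i*\chi}$. By (\ref{ore}) it is annihilated by $t\g[t]$.

The eigenvalues of $h_i$ on $L(\nu)$ are not integers, so $L(\nu)$ is a direct sum of irreducible Verma modules for $\fl_i$. By Lemma \ref{exact}, $T_i$ changes their highest weights by the dot action of $s_i$. So $T_iT_iL(\nu)$ is a weight module with the same character as $L(\nu)$, and it is therefore irreducible. Since $T_i$ is exact and kills no non-zero module, $T_iL(\nu)$ is irreducible.

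The class of $f_i^{-1}v_\nu$ is non-zero, and by (\ref{ore}) it is annihilated by $\sigma(\n)=\C f_i+\fu$. After the twist by $\sigma$ it is a highest weight vector of weight $s_i(\nu+\alpha_i)=s_i\cdot\nu$. So $T_iL(\nu)\cong L(s_i\cdot\nu)$.

\smallskip
{\em Step 6: conclusion.} Apply Lemma \ref{simple} to the root $\beta$ from (\ref{pos}), and put $w=s_{i_k}\cdots s_{i_1}$. By Step 5, $W_\psi$ contains $L(w\cdot\nu)$, and $(w\cdot\nu)(h_j)\in\Zp$. So $f_j(0)$ is not injective on $W_\psi\cong I_{\fl_j}(W_{\psi^j})$. It acts locally nilpotently on the first tensor factor of this module. Hence $f(0)$ is not injective on $W_{\psi^j}$.

The vectors of $W_{\psi^j}$ annihilated by a power of $f(0)$ thus form a non-zero $\hs$--submodule. It is proper, because
$$f(0)\,a^*(0)^n\vac=(\Res\psi^j-n)\,a^*(0)^{n+1}\vac\qquad(n\ge0).$$
By Theorem \ref{rank1}, $\psi^j$ is degenerate. This contradicts our assumption on $\chi$. \qed

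\begin{theorem}\label{reduction}
$W_\chi$ is irreducible if and only if $\chi$ is nondegenerate.
\end{theorem}
{\em Proof.} Assume that $\psi\sim\chi$ and that $\psi^j$ is degenerate. Then $W_\psi$ is reducible by (\ref{minpar}) and Theorem \ref{rank1}. So $W_\chi$ is reducible by Theorem \ref{refl}.

We prove the converse by induction on the semisimple rank $r$. The module $W_\chi$ is the tensor product of a one-dimensional module for the center of $\g$ and of Wakimoto modules with nondegenerate parameters for the simple factors. An outer tensor product of irreducible modules of countable dimension over $\C$ is irreducible. So we may assume that $\g$ is simple. By Proposition \ref{tame} we may also assume that $\chi$ has a pole of order $p+1\ge2$.

If $s_i\chi_p\ne\chi_p$, then $\alpha_i\notin\Delta_\chi$, and by (\ref{star}) the leading term of $s_i*\chi$ is $(s_i\chi_p)z^{-p-1}$. So Theorem \ref{refl} allows us to replace $\chi_p$ by any of its $\cW$--conjugates. Some conjugate satisfies (\ref{mu}) for a standard Levi subalgebra $\fl\ne\g$. The steps (\ref{star}) for $\fl$ are among those for $\g$, so $\chi$ is nondegenerate for $\fl$. By induction $W^\fl(\C_\chi)$ is irreducible, and Theorem \ref{levi} shows that $W_\chi$ is irreducible. \qed

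\section{Miura opers and the classification of irreducible Wakimoto modules}\label{sec-miura}

From now on $\g$ is simple of rank $r$. We shall express nondegeneracy in terms of the connection $\nabla_\chi$.

The Lie algebra $\Lg$ has the Cartan subalgebra $\h^*$ and root vectors $E_\alpha$, $\alpha\in\Delta$, with $[\mu,E_\alpha]=\mu(h_\alpha)E_\alpha$. We normalize $E_i=E_{\alpha_i}$ and $F_i=E_{-\alpha_i}$ by $[E_i,F_i]=\alpha_i$. Let ${}^LG$ be the adjoint group, with the unipotent subgroups ${}^LN_\pm$ and the Borel subgroup ${}^LB_-$. The group ${}^LG(K)$ acts on connections by $g\cdot\nabla=g\nabla g^{-1}$. Set
\begin{gather*}
\nabla_\chi=\partial-\chi+\sum_iF_i,\qquad Z_\chi=\{X\in\Lg((z))\mid[\nabla_\chi,X]=0\},\\
\cM_\chi=\{\psi\in\h^*((z))\mid\nabla_\psi\in{}^LN_+(K)\cdot\nabla_\chi\}.
\end{gather*}
So $\cM_\chi$ is the fibre of the Miura transformation through $\chi$. By \cite[Section 12]{F1}, it consists of those $\psi$ for which $W_\psi$ and $W_\chi$ have the same central character. We shall not use this interpretation in the proofs.

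Direct calculations in $sl_2$ give the following. If $y'+\chi^iy=1$, then
\begin{equation}\label{gauge}
\exp(y^{-1}E_i)\cdot\nabla_\chi=\nabla_{\chi-y^{-1}\alpha_i}.
\end{equation}
For every non-zero $y\in K$, the element
\begin{equation}\label{theta}
\theta=\exp(-yF_i)\exp(y^{-1}E_i)\exp(-yF_i)
\end{equation}
normalizes the maximal torus and represents $s_i$. By (\ref{gauge}), $\psi\sim\chi$ implies $\cM_\psi=\cM_\chi$ and $Z_\psi\cong Z_\chi$.

The elements of $\Lg((z))$ which commute with $\partial-\chi$ form the complex Lie algebra
$$\fm_\chi=\h^*\oplus\bigoplus_{\alpha\in\Delta_\chi}\C\,\eps(\chi^\alpha)E_\alpha .$$
It is reductive of rank $r$, and its simple roots are the $h_\beta$, $\beta\in\Pi_\chi$. By a \emph{normal form} of $\chi$ we mean an element of ${}^LN_-(K)\cdot\nabla_\chi$ of the form
\begin{equation}\label{normal}
\partial-\chi+z^{-1}Y,\qquad Y=\sum_{\alpha\in\Delta^+_\chi}c_\alpha\,\eps(\chi^\alpha)^{-1}E_{-\alpha}\in\fm_\chi,\qquad c_\alpha\in\C .
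\end{equation}

\begin{lemma}\label{nf}
Every $\chi$ has a normal form. For each normal form (\ref{normal}) we have:
\begin{enumerate}
\item If $\alpha_j\in\Delta_\chi$, then $c_{\alpha_j}=\Res\eps(\chi^j)$.
\item $Z_\chi$ is isomorphic to the centralizer of $Y$ in $\fm_\chi$.
\item If $\alpha_i\notin\Delta_\chi$, then $s_i*\chi$ has a normal form whose coefficient at $s_i\alpha$ is a non-zero multiple of $c_\alpha$, for every $\alpha\in\Delta^+_\chi$.
\end{enumerate}
\end{lemma}
{\em Proof.} For $\alpha\in\Delta^+$ and $u\in K$, the element $\exp(uE_{-\alpha})$ subtracts $(\partial+\chi^\alpha)u$ from the coefficient of $E_{-\alpha}$. Apart from this, it changes only the coefficients of those $E_{-\gamma}$ for which $h_\gamma$ has greater height than $h_\alpha$. We treat the roots in the order of increasing height of $h_\alpha$. If $\alpha\notin\Delta_\chi$, the current coefficient $v_\alpha$ of $E_{-\alpha}$ can be removed. If $\alpha\in\Delta_\chi$, then by (\ref{kerim}) it can be replaced by $c_\alpha z^{-1}\eps(\chi^\alpha)^{-1}$, where $c_\alpha=\Res\eps(\chi^\alpha)v_\alpha$. This produces a normal form.

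In every element of ${}^LN_-(K)\cdot\nabla_\chi$ the coefficient of $F_j$ lies in $1+(\partial+\chi^j)K$. This gives (1).

The bracket with (\ref{normal}) preserves both summands of
$$\Lg((z))=(K\otimes\fm_\chi)\oplus\bigoplus_{\alpha\notin\Delta_\chi}KE_\alpha .$$
On the second summand it is triangular, with the injective operators $\partial-\chi^\alpha$ on the diagonal. On the first it sends $\sum z^nX_n$, $X_n\in\fm_\chi$, to $\sum z^{n-1}(n+\ad Y)X_n$. Since $\ad Y$ is nilpotent, we get (2).

For (3), write the normal form as $\nabla=g\exp(yF_i)\cdot\nabla_\chi$, where $g$ is a product of elements $\exp(uE_{-\alpha})$ with $\alpha\in\Delta^+\setminus\{\alpha_i\}$. The coefficient of $F_i$ in $\nabla$ is zero, so $y'+\chi^iy=1$. By (\ref{gauge}) and (\ref{theta}),
$$\theta\cdot\nabla=(\theta g\theta^{-1})\exp(-yF_i)\cdot\nabla_{s_i*\chi}\in{}^LN_-(K)\cdot\nabla_{s_i*\chi}.$$
On the other hand, $\theta\cdot\nabla=\theta\cdot(\partial-\chi)+z^{-1}\Ad(\theta)Y$, and $\theta\cdot(\partial-\chi)\in\partial+\h^*((z))$. Comparing the Cartan parts gives $\theta\cdot(\partial-\chi)=\partial-s_i*\chi$. So $\Ad(\theta)$ maps $\fm_\chi$ onto $\fm_{s_i*\chi}$ and permutes the root spaces by $s_i$. Thus $\theta\cdot\nabla$ is the required normal form. \qed

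\medskip

We can now prove the main result.

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra of rank $r$, let $\chi\in\h^*((z))$, and let (\ref{normal}) be any normal form of $\chi$. The following conditions are equivalent.
\begin{enumerate}
\item The Wakimoto module $W_\chi$ is an irreducible $\hg$--module.
\item $c_\beta\neq0$ for every $\beta\in\Pi_\chi$.
\item $\dim_\C Z_\chi=r$.
\item The fibre $\cM_\chi$ of the Miura transformation is finite.
\end{enumerate}
\end{theorem}
{\em Proof.} By Theorem \ref{reduction}, condition (1) says that $\chi$ is nondegenerate.

By a theorem of Kostant \cite{Ko}, an element of the nilradical of a Borel subalgebra of a reductive Lie algebra of rank $r$ has an $r$--dimensional centralizer if and only if all its simple root components are non-zero. So (2) and (3) are equivalent by Lemma \ref{nf}(2).

Assume (3), and let $\psi\sim\chi$. Then (3), and hence (2), holds for $\psi$. If $\psi^j$ is integral, then $\alpha_j\in\Pi_\psi$, and $\Res\eps(\psi^j)\ne0$ by Lemma \ref{nf}(1). So (1) holds. Conversely, if $c_\beta=0$ for some $\beta\in\Pi_\chi$, then Lemma \ref{simple} and Lemma \ref{nf}(3),(1) give $\psi\sim\chi$ with a degenerate $\psi^j$. So (1) implies (2).

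Assume that (1) fails, so that $\psi^j$ is degenerate for some $\psi\sim\chi$. By (\ref{kerim}), the equation $y'+\psi^jy=1$ has infinitely many solutions. By (\ref{gauge}), $\cM_\chi=\cM_\psi$ is infinite. So (4) implies (1).

It remains to show that (1) implies (4). Let $\fb={}^L\fb_-((z))$. By the Bruhat decomposition, every ${}^LG(K)$--conjugate of $\fb$ has the form $\Ad(b\dot w)\fb$, with $b\in{}^LB_-(K)$ and a representative $\dot w$ of a unique $w\in\cW$. We call $w$ its position. We call a subspace $\chi$--flat if it is stable under the bracket with $\nabla_\chi$. If $\nabla_\psi=g\cdot\nabla_\chi$ with $g\in{}^LN_+(K)$, then $\Ad(g^{-1})\fb$ is $\chi$--flat. It determines $g$, and hence $\psi$. So it suffices to prove that for nondegenerate $\chi$ there is at most one $\chi$--flat conjugate of $\fb$ in each position $w$.

We use induction on the length of $w$, for all nondegenerate $\chi$ at once. The case $w=1$ is clear. Let $w=s_iw_1$ with $w_1$ shorter than $w$, and let $\fb_2=\Ad(b\dot w)\fb$ be $\chi$--flat. The parabolic subalgebra $\mathfrak q=\fb+KE_i$ and its nilradical $\mathfrak r$ are $\chi$--flat. Hence so is
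$$\fb_1=(\fb_2\cap\mathfrak q)+\mathfrak r=\Ad(b\dot s_i)\fb .$$
We have $\fb_1=\Ad(\exp(-yF_i))\big(\h^*((z))+KE_i+\mathfrak r\big)$ for some $y\in K$. Its flatness means that $F_i$ has zero coefficient in $\exp(yF_i)\cdot\nabla_\chi$, that is, $y'+\chi^iy=1$. Since $\chi^i$ is not degenerate, (\ref{kerim}) shows that $\chi^i$ is not integral. So $y$ does not depend on $\fb_2$.

By (\ref{gauge}) and (\ref{theta}), $\exp(y^{-1}E_i)$ sends $\nabla_\chi$ to $\nabla_{s_i*\chi}$ and $\fb_1$ to $\fb$. So it sends $\fb_2$ to an $(s_i*\chi)$--flat conjugate of $\fb$ in position $w_1$. By induction this conjugate is unique, and so is $\fb_2$. \qed

\section{Explicit irreducibility criteria}\label{sec-expl}

The proof of Lemma \ref{nf} computes the numbers $c_\beta$ in finitely many steps. In the cases below the result has a closed form. The first corollary follows at once from Theorem \ref{main} and Lemma \ref{nf}(1).

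\begin{corollary}
\begin{enumerate}
\item Assume that for every root $\alpha$ the series $\chi^\alpha$ has a pole of order at least two or a residue outside $\Z$. Then $W_\chi$ is irreducible.
\item Assume that $\Pi_\chi\subset\{\alpha_1,\dots,\alpha_r\}$. This holds, for example, if $\chi\in\lambda/z+\h^*[[z]]$ for an integral weight $\lambda$. Then $W_\chi$ is irreducible if and only if $\Res\eps(\chi^j)\ne0$ for all $\alpha_j\in\Pi_\chi$.
\end{enumerate}
\end{corollary}

Now let $\g=sl_{r+1}$, and put $\chi^{[i,k]}=\chi^i+\cdots+\chi^k$. Let $\beta=\alpha_i+\cdots+\alpha_j\in\Pi_\chi$. Then $\chi^{[i,k]}$ is not integral for $i\le k<j$, since otherwise $\beta$ would be a sum of two elements of $\Delta^+_\chi$. So we can define
$$C_\beta(\chi)=\Res\Big(\eps(\chi^\beta)\cdot(\partial+\chi^{[i,j-1]})^{-1}\cdots(\partial+\chi^{[i,i+1]})^{-1}(\partial+\chi^{[i,i]})^{-1}1\Big).$$
For $i=j$ this is $\Res\eps(\chi^i)$.

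\begin{corollary}\label{typeA}
The $A_r^{(1)}$--module $W_\chi$ is irreducible if and only if $C_\beta(\chi)\ne0$ for every $\beta\in\Pi_\chi$.
\end{corollary}
{\em Proof.} Put $y_{i-1}=1$ and $y_k=(\partial+\chi^{[i,k]})^{-1}y_{k-1}$ for $i\le k<j$. We claim that for $i\le k\le j$ the series $\psi=s_{k-1}*\cdots*s_i*\chi$ is defined and satisfies
$$\psi^k=\chi^{[i,k]}+y'_{k-1}/y_{k-1},\qquad\psi^l=\chi^l\quad(l>k).$$
This is clear for $k=i$. If it holds for some $k<j$, then $\psi^k$ is not integral, and $y=y_k/y_{k-1}$ solves $y'+\psi^ky=1$. So $(s_k*\psi)^{k+1}=\chi^{k+1}+1/y=\chi^{[i,k+1]}+y_k'/y_k$, which proves the claim.

For $k=j$ we see that $\eps(\psi^j)$ is a non-zero multiple of $\eps(\chi^\beta)y_{j-1}$. Since $s_{j-1}\cdots s_i\beta=\alpha_j$, Lemma \ref{nf} shows that $c_\beta\neq0$ if and only if $C_\beta(\chi)\neq0$. \qed

\begin{remark}\label{example}
Let $\g=sl_3$, $\chi^1=z^{-2}$ and $\chi^2=-z^{-2}+m/z$, where $m\in\Z$. Then $\Pi_\chi$ consists of $\beta=\alpha_1+\alpha_2$, and
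$$C_\beta(\chi)=\Res\Big(z^m\sum_{n\ge1}(-1)^{n-1}n!\,z^{n+1}\Big).$$
So $W_\chi$ is irreducible exactly for $m\le-3$. In contrast, the three $\widehat{sl_2}$--modules $W_{\chi^\alpha}$, $\alpha\in\Delta^+$, are all irreducible exactly for $m=-1$.
\end{remark}

\section{Wakimoto modules of non-critical level}\label{sec-noncrit}

Let $\g$ be simple and $\kappa\ne0$. For $\eta\in\h^*((z))$, let $\pi_\eta$ be the irreducible $V^\kappa(\h)$--module generated by a vector $v$ with $b(n)v=\eta_n(b)v$ for $b\in\h$ and $n\ge0$. It depends only on the polar part of $\eta$. Put $\mathbb W_\eta=W^\g(\pi_\eta)$.

Conjecture 1.1 of \cite{AP} states that $\mathbb W_\eta$ is irreducible whenever $\pi_\eta$ is not a highest weight module, that is, whenever $\eta$ has a pole of order at least two. For $\g=sl_2$ this is \cite[Theorem 5.1]{AP}. That theorem also says that $\mathbb W_\eta$ is then the $\hs$--module induced from $V_\eta$.

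\begin{theorem}\label{noncrit}
\begin{enumerate}
\item If $\eta^\alpha$ has a pole of order at least two for every $\alpha\in\Delta$, then $\mathbb W_\eta$ is irreducible.
\item If $r\ge2$ and $\eta=\mu z^{-2}$, where $\mu\ne0$ and $\mu(h_1)=0$, then $\mathbb W_\eta$ is reducible. So in rank at least two the conjecture needs an additional hypothesis.
\end{enumerate}
\end{theorem}
{\em Proof.} By Lemma \ref{trans},
\begin{equation}\label{minpar2}
\mathbb W_\eta\cong I_{\fl_i}(\mathbb W_{\eta^i}\otimes\pi^{(i)}),
\end{equation}
where $\pi^{(i)}$ is the Heisenberg module attached to the restriction of $\eta$ to $\ker\alpha_i$.

In case (2) we have $\eta^1=0$. The vacuum vector of the $\hs$--module $\mathbb W_0$ generates a submodule on which $f(0)$ is locally nilpotent. This submodule does not contain $a^*(0)\vac\otimes v$. So $\mathbb W_0$ is reducible, and by (\ref{minpar2}) so is $\mathbb W_\eta$.

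We turn to (1). Let $\phi=\eta^i$. The $\hs$--module $\mathbb W_\phi$ is generated by $V_\phi$, so it belongs to $\cC_\phi$. As in the proof of Proposition \ref{refl1}, $T(\mathbb W_\phi)^\sigma$ is non-zero and is generated by a copy of $V_{\phi^*}$. By \cite[Theorem 5.1]{AP} it is isomorphic to $\mathbb W_{\phi^*}$. Now (\ref{minpar2}) and Lemma \ref{commute} give $T_i(\mathbb W_\eta)\cong\mathbb W_{s_i*\eta}$. By (\ref{star}), $s_i*\eta$ again satisfies the hypothesis of (1). By Lemma \ref{exact}, $\mathbb W_\eta$ is irreducible if and only if $\mathbb W_{s_i*\eta}$ is.

As in the proof of Theorem \ref{reduction}, we may therefore assume that the leading coefficient $\mu=\eta_p$ satisfies (\ref{mu}) for a standard Levi subalgebra $\fl\neq\g$. Grade $\pi_\eta=\C[b(-n)\mid b\in\h,\ n\ge1]v$ by $\deg b(-n)=n$. Then $b(z)-\sum_{n\ge0}\eta_n(b)z^{-n-1}\in\cE^{-1}$, so Theorem \ref{levi} applies.

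The form $\kappa$ is nondegenerate on the center and on the simple factors of $\fl$. So $W^\fl(\pi_\eta)$ is the tensor product of an irreducible Heisenberg module and of modules as in (1) for simple Lie algebras of smaller rank. By induction on the rank it is irreducible, and hence so is $\mathbb W_\eta$. \qed

\end{document}
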